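\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\st}{\;\vline\;}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comp}{\circ}
\newcommand{\vt}{\vartheta}
\newcommand{\I}{\mathds{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
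\newcommand{\sS}{\mathsf{S}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\dd}[1]{\widetilde{#1}}
\newcommand{\hvtL}{\hh{\vartheta}^{\mathrm{L}}}
\newcommand{\flip}{\boldsymbol{\sigma}}
\newcommand{\Linf}{L^\infty}
\newcommand{\Ltwo}{L^2}
\DeclareMathOperator{\B}{B}

\numberwithin{equation}{section}

\title[Quantum groups with projection which are extensions]{An elementary proof of the characterization of quantum groups with projection which are extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P.~Kasprzak and P.M.~So{\l}tan proved that a locally compact quantum group with projection onto $\HH$ is an extension of $\HH$ exactly when $\Linf(\HH)$ commutes with the fixed point subalgebra. We give a short proof of their theorem, with all its equivalent conditions and for arbitrary locally compact quantum groups. The proof consists of commutation arguments based on the standard properties of Kac-Takesaki operators and bicharacters. It uses no crossed products, no Podle\'s condition for actions and no co-duality theorem for coideals.
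\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Quantum groups with projection are the non-commutative version of semidirect products. For Hopf algebras they go back to Radford \cite{Radford}, and their operator algebraic theory was developed in \cite{RoyPhd,proj,MRW2}. A semidirect product of groups is always an extension, but a quantum group $\GG$ with projection onto $\HH$ need not be an extension of $\HH$ in the sense of Vaes and Vainerman \cite{VV}. Kasprzak and So{\l}tan determined when it is one in \cite[Theorem 6.3]{ext}. They showed that normality of the coideal $\sL=\Linf(\HH)$, its strong normality, triviality of a certain action on its co-dual $\dd{\sL}$, and commutation of $\sL$ with the fixed point subalgebra $\sN$ are all equivalent. The purpose of this note is to give a simpler proof of that result, which appears below as Theorem \ref{main}.

The proof in \cite{ext}, the only earlier one known to us, has two parts. The first three conditions are compared in \cite[Section 4]{ext} by means of the co-duality theorem of \cite{KaspSol} and the Podle\'s condition for actions on von Neumann algebras \cite[Corollary 2.7]{proj}, a consequence of the biduality theorem for crossed products \cite[Theorem 2.6]{Vaes}. (This part applies to all closed quantum subgroups and goes back to \cite[Theorem 2.11]{VV2}, where the canonical implementation of an action is used.) The fourth condition is then reached through two braided pentagon equations. This step relies on the structure theory of \cite{proj} for both $\GG$ and $\hh{\GG}$, which uses a Landstad type theorem to describe the fixed point subalgebras by slices of braided multiplicative unitaries.

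From \cite{ext} we take the factorizations $W=FU=UD$ of the Kac-Takesaki operator and the observation that the unitary antipodes exchange $F$ and $D$. The rest is replaced by two short arguments. The first shows directly that $\sL$ is normal if and only if $F$ commutes with $\I\tens\sL$. Since $F$ always commutes with $\Delta_\GG(\sL)$, this is the same as commuting with $\sL\tens\I$. The second argument passes from the slices of $F$ to the whole of $\sN$ and $\dd{\sL}$ without determining what those slices generate. It rests on the fact that $\Linf(\GG)\cap\Linf(\hh{\GG})=\CC\I$, and it is what makes the theory of crossed products unnecessary.

Section \ref{Prel} lists the general facts that we quote. The two arguments just described are Proposition \ref{normalD} and Lemma \ref{AP} of Section \ref{projSect}. In Section \ref{ExtSect} we prove the theorem and translate it into the language of extensions. Section \ref{examplesSect} illustrates the proof on duals of semidirect products.

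\section{Preliminaries}\label{Prel}

The \emph{left leg} of an operator $T$ on a tensor product of two Hilbert spaces is the von Neumann algebra generated by the slices $(\id\tens\omega)T$ with $\omega$ normal. It is contained in a von Neumann algebra $\sS$ if and only if $T$ commutes with $\sS'\tens\I$. The \emph{right leg} is defined similarly. We write $\flip$ for the flip and $\sS_1\vee\sS_2$ for the von Neumann algebra generated by $\sS_1$ and $\sS_2$.

\subsection{Locally compact quantum groups}\label{lcqgs}

The facts in this subsection belong to the basic theory \cite{kv,KVvN}. As in \cite{ext}, we use right Haar weights. For a locally compact quantum group $\GG$ we put $\sM=\Linf(\GG)$ and $\hh{\sM}=\Linf(\hh{\GG})$. These algebras act on $\Ltwo(\GG)$ and have comultiplications $\Delta,\hh{\Delta}$ and modular conjugations $J,\hh{J}$, so that $J\sM J=\sM'$ and $\hh{J}\hh{\sM}\hh{J}=\hh{\sM}'$. The unitary antipodes are the involutive anti-automorphisms $R(x)=\hh{J}x^*\hh{J}$ of $\sM$ and $\hh{R}(y)=Jy^*J$ of $\hh{\sM}$, and $\Delta\comp R=\flip\comp(R\tens R)\comp\Delta$.

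The Kac-Takesaki operator $W=W^\GG$ is a unitary with left leg $\hh{\sM}$ and right leg $\sM$. It satisfies $(\id\tens\Delta)W=W_{12}W_{13}$ and $(\hh{R}\tens R)W=W$, and $W^{\hh{\GG}}=\flip(W^*)$. With $V=(\hh{J}\tens\hh{J})\flip(W^*)(\hh{J}\tens\hh{J})\in\sM\vtens\hh{\sM}'$ we have
\begin{equation}\label{WV}
\Delta(x)=W(x\tens\I)W^*=V^*(\I\tens x)V,\qquad x\in\sM.
\end{equation}
We will also use the following two properties.
\begin{itemize}
\item[$\blacktriangleright$] \emph{Cancellation}: $\Delta(\sM)\vee(\sM\tens\I)=\Delta(\sM)\vee(\I\tens\sM)=\sM\vtens\sM$.
\item[$\blacktriangleright$] \emph{Invariant elements are scalar}: if $\Delta(x)$ equals $x\tens\I$ or $\I\tens x$, then $x\in\CC\I$ (see also \cite[Section 2]{MRW}). In view of \eqref{WV} this gives $\sM\cap\hh{\sM}=\CC\I$.
\end{itemize}

\subsection{Homomorphisms and bicharacters}\label{homs}

Let $\HH$ be a second locally compact quantum group. A \emph{right quantum group homomorphism} is a normal unital $*$-homomorphism $\vt\colon\sM\to\sM\vtens\Linf(\HH)$ with
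\begin{equation}\label{rqh}
(\Delta\tens\id)\comp\vt=(\id\tens\vt)\comp\Delta,\qquad(\id\tens\Delta_\HH)\comp\vt=(\vt\tens\id)\comp\vt.
\end{equation}
Every such map has the form $\vt(x)=U(x\tens\I)U^*$, where the unitary $U\in\hh{\sM}\vtens\Linf(\HH)$, called the \emph{bicharacter} of $\vt$, satisfies
\begin{equation}\label{bich}
(\id\tens\vt)W=W_{12}U_{13},\qquad(\id\tens\Delta_\HH)U=U_{12}U_{13},\qquad(\hh{R}\tens R_\HH)U=U.
\end{equation}
See \cite[Theorem 5.3 and Proposition 3.15]{MRW}, and \cite[Section 2.4]{proj} for the von Neumann algebraic formulation.

\subsection{Closed quantum subgroups and normal coideals}\label{cqs}

Let $\pi\colon\Linf(\HH)\to\sM$ be an injective normal unital $*$-homomorphism intertwining the comultiplications. In other words, $\hh{\HH}$ is a closed quantum subgroup of $\hh{\GG}$. Such a map also intertwines the unitary antipodes and the scaling groups \cite[Proposition 5.45]{kv}. Its image $\sL$ is therefore preserved by $R$ and by the scaling group $\tau$ of $\GG$.

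Following \cite{KaspSol,ext} we call $\dd{\sL}=\sL'\cap\hh{\sM}$ the \emph{co-dual} of $\sL$. The coideal $\sL$ is \emph{normal} if
\[
W(\I\tens\sL)W^*\subset\hh{\sM}\vtens\sL,
\]
and \emph{strongly normal} if it is $\tau$-invariant (which is automatic here) and $\hh{R}(\dd{\sL})=\dd{\sL}$.

The right and left actions of the subgroup $\hh{\HH}$ on $\hh{\sM}$ are
\[
\hh{\vt}(y)=Z(y\tens\I)Z^*\qquad\text{and}\qquad\hvtL=\flip\comp(\hh{R}\tens R_{\hh{\HH}})\comp\hh{\vt}\comp\hh{R},
\]
where $Z=(\pi\tens\id)W^{\hh{\HH}}$ (\cite[Section 3]{DKSS}, \cite[Section 5]{MRW}). The left leg of $Z$ is $\sL$, so for $y\in\hh{\sM}$
\begin{equation}\label{fixed}
\hh{\vt}(y)=y\tens\I\iff y\in\dd{\sL},\qquad\qquad\hvtL(y)=\I\tens y\iff\hh{R}(y)\in\dd{\sL}.
\end{equation}

\section{Quantum groups with projection}\label{projSect}

\begin{definition}[{\cite[Definition 3.1]{proj}}]
A \emph{projection} of $\GG$ onto $\HH$ consists of a normal unital $*$-homomorphism $\pi\colon\Linf(\HH)\to\sM$ intertwining the comultiplications and a right quantum group homomorphism $\vt\colon\sM\to\sM\vtens\Linf(\HH)$ such that $\vt\comp\pi=(\pi\tens\id)\comp\Delta_\HH$. Its \emph{fixed point subalgebra} is $\sN=\bigl\{x\in\sM\st\vt(x)=x\tens\I\bigr\}$.
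\end{definition}

Fix a projection of $\GG$ onto $\HH$. The second formula in \eqref{WV}, applied to $\HH$, shows that $\vt(\pi(a))$ is unitarily conjugate to $\I\tens a$. Hence $\pi$ is injective, and we identify $\Linf(\HH)$ with its image $\sL$. Thus
\[
\vt(x)=\Delta(x),\qquad x\in\sL.
\]
Let $U\in\hh{\sM}\vtens\sL$ be the bicharacter of $\vt$. As in \cite{ext}, put
\[
F=WU^*\qquad\text{and}\qquad D=U^*W=(\hh{R}\tens R)F.
\]
By \eqref{bich} we have $(\id\tens\vt)F=W_{12}U_{13}(U_{12}U_{13})^*=F_{12}$, so $F\in\hh{\sM}\vtens\sN$. Conjugations by $W$ and $U$ agree on $\sL\tens\I$, so $D$ commutes with $\sL\tens\I$. Together these give
\begin{equation}\label{legsD}
D\in\dd{\sL}\vtens R(\sN).
\end{equation}

\begin{proposition}\label{normalD}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\sL$ is normal,
\item[(b)] the right leg of $D$ commutes with $\sL$,
\item[(c)] the left leg of $D$ is contained in $\hh{R}(\dd{\sL})$.
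\end{enumerate}
\end{proposition}

\begin{proof}
Let $x\in\sL$. If (b) holds, then $W(\I\tens x)W^*=U(\I\tens x)U^*\in\hh{\sM}\vtens\sL$, which is (a). If (a) holds, then $\id\tens\Delta$ and $\id\tens\vt$ agree on $W(\I\tens x)W^*$, that is,
\[
W_{12}W_{13}\Delta(x)_{23}W_{13}^*W_{12}^*=W_{12}U_{13}\Delta(x)_{23}U_{13}^*W_{12}^*.
\]
So $D_{13}$ commutes with $\I\tens\Delta(\sL)$. It trivially commutes with $\I\tens\sL\tens\I$, and cancellation for $\HH$ yields (b).

After applying $\hh{R}\tens R$, condition (b) says that $F$ commutes with $\I\tens\sL$, and (c) says that $F$ commutes with $\sL\tens\I$. But $F$ always commutes with $\Delta(\sL)$, because
\[
F\Delta(x)F^*=WU^*\vt(x)UW^*=W(x\tens\I)W^*=\Delta(x),\qquad x\in\sL.
\]
Hence (b) and (c) are equivalent, again by cancellation.
\end{proof}

For the next lemma we need the left-handed version of $U$, namely
\[
Y=(\hh{J}\tens\hh{J})\flip(U^*)(\hh{J}\tens\hh{J})\in\sL\vtens\hh{\sM}'.
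\]
For $x\in\sM$ we have $Y^*(\I\tens x)Y=\flip\bigl((R\tens R)\vt(R(x))\bigr)$. This equals $\Delta(x)$ when $x\in\sL$, and it equals $\I\tens x$ if and only if $x\in R(\sN)$. Consequently the unitary $X=YU$ satisfies
\begin{equation}\label{X}
X(x\tens\I)X^*=Y\Delta(x)Y^*=\I\tens x,\qquad x\in\sL,
\end{equation}
and the right leg $\sA$ of $Y$ satisfies
\begin{equation}\label{A}
\sA\subset\hh{\sM}',\qquad\sA'\cap\sM=R(\sN).
\end{equation}

\begin{lemma}\label{AP}
Let $\sP=(\sA\vee\sL)\cap\sL'$. Any bounded operator on $\Ltwo(\GG)$ which commutes with $\sA$ and $\sP$ also commutes with $\sL$.
\end{lemma}

\begin{proof}
The right leg of $X$ lies in $\sA\vee\sL$, and $X(\sM'\tens\I)X^*$ commutes with $\I\tens\sL$ by \eqref{X}. Hence the right legs of all elements of $X(\sM'\tens\I)X^*$ lie in $\sP$.

Let $t$ commute with $\sA$ and $\sP$, and put $T=X^*(\I\tens t)X$. Since $t\in\sP'$, the operator $T$ commutes with $\sM'\tens\I$, so its left leg lies in $\sM$. Since $t\in\sA'$, we have $T=U^*(\I\tens t)U$, so its left leg lies in $\hh{\sM}$. This leg is therefore $\CC\I$. In particular $T$ commutes with $\sL\tens\I$, which by \eqref{X} means that $t$ commutes with $\sL$.
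\end{proof}

\begin{remark}
The unitary $F$ is the braided multiplicative unitary of \cite{RoyPhd,proj}. Formula \eqref{legsD} is the easy half of the description of the legs of $D$ used in \cite{ext}, and commutation of $F$ with $\Delta(\sL)$ is an invariance property of the kind built into the definition of a braided multiplicative unitary in \cite{MRW2}. Conjugation by a unitary such as $X$ is a familiar device from Landstad type theorems (cf.~\cite[Proposition 1.22]{VV}). Lemma \ref{AP} may be viewed as a weak form of the Stone-von Neumann theorem for the pair $\sL,\sA$.
\end{remark}

\section{Extensions of quantum groups}\label{ExtSect}

We can now prove the theorem of Kasprzak and So{\l}tan.

\begin{theorem}[{\cite[Theorem 6.3]{ext}}]\label{main}
Let $(\pi,\vt)$ be a projection of a locally compact quantum group $\GG$ onto $\HH$, with fixed point subalgebra $\sN$, and let $\sL=\pi\bigl(\Linf(\HH)\bigr)$. The following are equivalent:
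\begin{enumerate}
\item\label{m1} $\sL$ is normal,
\item\label{m2} $\sL$ is strongly normal,
\item\label{m3} $\hvtL(y)=\I\tens y$ for all $y\in\dd{\sL}$,
\item\label{m4} $\sL$ and $\sN$ commute.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{fixed}, condition \eqref{m3} means that $\hh{R}(\dd{\sL})\subset\dd{\sL}$. As $\hh{R}$ is involutive, this is equivalent to \eqref{m2}. By \eqref{legsD}, condition \eqref{m2} implies (c) of Proposition \ref{normalD}, while \eqref{m4} implies (b) because $R(\sL)=\sL$. So each of them implies \eqref{m1}. From now on assume \eqref{m1}, and hence (b) and (c).

\eqref{m1} $\Rightarrow$ \eqref{m4}. The right leg of $D$ commutes with $\sL$ by (b), and with $\sA$ by \eqref{legsD} and \eqref{A}. Hence it commutes with $\sP\subset\sA\vee\sL$. The right leg of $U$ also commutes with $\sP$, because $\sP\subset\sL'$. Since $W=UD$ has right leg $\sM$, we obtain
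\[
\sP\subset\sM'.
\]
Thus $R(\sN)$ commutes with both $\sA$ and $\sP$, and by Lemma \ref{AP} it commutes with $\sL$. Applying $R$ gives \eqref{m4}.

\eqref{m1} $\Rightarrow$ \eqref{m3}. Take $x\in J\sP J\subset\sM$. The algebra $\sP\subset\hh{\sM}'\vee\sL$ commutes with $\dd{\sL}$, so $x$ commutes with $J\dd{\sL}J=\hh{R}(\dd{\sL})$. By (c) the operators $x\tens\I$ and $D$ commute, and therefore
\[
\Delta(x)=UD(x\tens\I)D^*U^*=\vt(x)\in\sM\vtens\sL.
\]
Now both $\Delta(x)$ and $V$ commute with $\I\tens\dd{\sL}$, hence so does $V\Delta(x)V^*=\I\tens x$. This shows that $J\sP J$ commutes with $\dd{\sL}$, i.e.~that $\hh{R}(\dd{\sL})$ commutes with $\sP$. Being a subalgebra of $\hh{\sM}$, it commutes with $\sA$ as well. Lemma \ref{AP} gives $\hh{R}(\dd{\sL})\subset\sL'\cap\hh{\sM}=\dd{\sL}$, which is \eqref{m3}.
\end{proof}

The passage from these conditions to extensions is a separate statement in \cite{ext} (Theorem 6.2 there). We include it to show that it does not require the co-duality theorem either. According to \cite[Definition 3.2]{VV}, in the form given in \cite[Definition 6.1]{ext}, $\GG$ is an \emph{extension of $\HH$} (via $\pi$) if $\sL=\sK'\cap\sM$, where $\sK\subset\hh{\sM}$ is the copy of $\Linf(\hh{\KK})$ for some closed quantum subgroup $\KK$ of $\GG$.

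To produce $\KK$ we use the same two general facts as \cite{ext}. First, a von Neumann subalgebra $\sK\subset\hh{\sM}$ is of this form whenever $\hh{\Delta}(\sK)\subset\sK\vtens\sK$ and $\sK$ is preserved by $\hh{R}$ and by the scaling group $\hh{\tau}$ of $\hh{\GG}$ \cite[Proposition A.5]{BV}. Second, a single one parameter group of unitaries on $\Ltwo(\GG)$ implements both $\tau$ and $\hh{\tau}$ \cite{kv,KVvN}.

\begin{corollary}\label{extCor}
The conditions of Theorem \ref{main} hold if and only if $\GG$ is an extension of $\HH$.
\end{corollary}

\begin{proof}
Let $\sL=\sK'\cap\sM$ with $\sK$ as in the definition. Then $W^*(\I\tens\sK)W=\flip\bigl(\hh{\Delta}(\sK)\bigr)\subset\sK\vtens\sK$ commutes with $\I\tens\sL$. Hence $W(\I\tens\sL)W^*\subset\hh{\sM}\vtens(\sK'\cap\sM)$, and $\sL$ is normal.

Conversely, assume the conditions of the theorem and put $\sK=\dd{\sL}$. This algebra is $\hh{R}$-invariant by \eqref{m2}, and $\hh{\tau}$-invariant because $\sL$ is $\tau$-invariant. By \eqref{fixed} and the first formula of \eqref{rqh} for $\hh{\vt}$ we have $\hh{\Delta}(\sK)\subset\hh{\sM}\vtens\sK$. Applying $\hh{R}\tens\hh{R}$ gives $\hh{\Delta}(\sK)\subset\sK\vtens\hh{\sM}$, so $\hh{\Delta}(\sK)\subset\sK\vtens\sK$. Thus $\sK$ comes from a closed quantum subgroup of $\GG$.

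Consider the von Neumann algebra $\sC=\bigl\{x\in\sM\st\Delta(x)=\vt(x)\bigr\}$. By \eqref{legsD} we have $\sL\subset\sK'\cap\sM\subset\sC$, so it remains to prove that $\sC\subset\sL$. For $x\in\sM$ let $\Phi(x)=X(x\tens\I)X^*=Y\vt(x)Y^*$. Then $\Phi(x)=\I\tens x$ on $\sL$ by \eqref{X}, and $\Phi(x)=x\tens\I$ on $\sN$ by \eqref{m4}. Since $W=FU$, we have $\sM=\sN\vee\sL$, so $\Phi$ is an isomorphism of $\sM$ onto $\sN\vtens\sL$. If $x\in\sC$, then coassociativity and \eqref{rqh} give
\[
(\Delta\tens\id)\vt(x)=(\id\tens\Delta)\vt(x)=(\vt\tens\id)\vt(x),
\]
so the left leg of $\vt(x)$ lies in $\sC$. So does that of $Y$, and hence the left leg of $\Phi(x)$ lies in $\sC\cap\sN$. Any $z\in\sC\cap\sN$ satisfies $\Delta(z)=z\tens\I$ and is therefore scalar. Thus $\Phi(x)\in\I\tens\sL=\Phi(\sL)$, and $x\in\sL$.
\end{proof}

\section{An example}\label{examplesSect}

The meaning of the algebra $\sP$ can already be seen for duals of finite semidirect products. Let $G=K\rtimes H$ be finite, with right regular representation $\rho$, and write its elements as $kh$ with $k\in K$ and $h\in H$. For $\GG=\hh{G}$ and $\HH=\hh{H}$ we have $\sM=\rho(G)''$, $\sL=\rho(H)''$ and $\vt(\rho_{kh})=\rho_{kh}\tens\rho_h$, so that $\sN=\rho(K)''$. Denoting by $\delta_g$ the minimal projections of $\hh{\sM}=\ell^\infty(G)$, we have
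\[
W=\sum_{k,h}\delta_{kh}\tens\rho_{kh}^*,\qquad U=\sum_{k,h}\delta_{kh}\tens\rho_h^*,\qquad D=\sum_{k,h}\delta_{kh}\tens\rho_k^*.
\]
The algebra $\sA$ consists of the functions of $h$ alone, and $\sA\vee\sL=\I\tens\B\bigl(\ell^2(H)\bigr)$ on $\ell^2(G)=\ell^2(K)\tens\ell^2(H)$. Hence $\sP$ is spanned by the permutations $kh\mapsto kh_0h$ with $h_0\in H$. Lemma \ref{AP} says here that the functions on $H$ and the left translations of $H$ generate an algebra containing the right translations.

The inclusion $\sP\subset\sM'$, the central step in the proof of Theorem \ref{main}, says that these permutations are left translations of $G$, i.e.~that $kh_0h=h_0kh$ for all $k,h$ and $h_0$. This happens exactly when $G=K\times H$, in agreement with \cite[Proposition 7.1]{ext}.

\end{document}
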